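\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PGaL}{{\rm P\Gamma L}}

\begin{document}

\title[Cayley graphs of abelian groups]
{On Cayley graphs of abelian groups and\\ their automorphism groups}
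\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

A Cayley graph of an abelian group is called normal, following Xu~\cite{Xu}, if all of its automorphisms are affine maps. Lim and Praeger~\cite{LP} showed that a connected generalised Paley graph is normal unless it is a Hamming graph. Their argument starts from an irreducible group of multipliers, which makes the automorphism group primitive. Here we settle the normality question for every finite abelian group and every connection set. We prove that non-normality has just three sources: a generalised wreath product, a complete factor of prime order as in a Hamming graph, and an automorphism that is essentially a quadratic map. For groups of odd order we also determine the structure of the full automorphism group whenever the first source is absent.

Let $H$ be a finite abelian group, written additively. For $h\in H$ let $t_h$ be the translation $x\mapsto x+h$. For $U\leq H$ put $T_U=\{t_u\mid u\in U\}$, and put $T=T_H$. The normaliser of $T$ in $\Sym(H)$ consists of the \emph{affine} maps $x\mapsto\alpha(x)+h$ with $\alpha\in\Aut(H)$. We allow directed and coloured edges throughout.

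\begin{deff}\label{def:cay}
\textbf{(Normal Cayley Graph)} \ Let $S$ be a function from $H$ to a set of colours. The \emph{Cayley graph} $\Ga=\Cay(H,S)$ has vertex set $H$, and the pair $(x,y)$ has colour $S(y-x)$. Its automorphisms are the permutations of $H$ that preserve the colour of every pair. It is \emph{normal} if $T$ is normal in $\Aut(\Ga)$.
\end{deff}

Ordinary Cayley graphs and digraphs arise when $S$ is the indicator function of a subset of $H$, which we then also denote by $S$.

\begin{deff}\label{def:types}
\textbf{(The Three Types)} \ Let $\Ga=\Cay(H,S)$.
\begin{enumerate}
\item[(a)] $\Ga$ is of \emph{wreath type} if there are subgroups $0\neq L\leq U\leq H$ with $|H:U|\geq3$ such that $S$ is constant on each coset of $L$ outside $U$.
\item[(b)] $\Ga$ is of \emph{Hamming type} if $H=K\oplus Y$, where $|K|$ is a prime at least $5$, and $S$ is constant on $(K\setminus\{0\})+y$ for each $y\in Y$.
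\item[(c)] $\Ga$ is of \emph{quadratic type} if there are subgroups $Z\leq U\leq H$ with $|H:U|\leq2$, and a non-affine $g\in\Aut(\Ga)$, such that
\[
g(x+u)=g(x)+\beta_u(g(x))+c_u\qquad\text{for all }x\in H,\ u\in U,
\]
where $c_u\in H$, and $\beta_u$ is an endomorphism of $H$ with $\beta_u(H)\leq U$, $\beta_u(U)\leq Z$ and $\beta_u(Z)=0$.
\end{enumerate}
\end{deff}

We write $F(G)$ for the Fitting subgroup of $G$. The \emph{degree} of a permutation of $\F_p^n$ is the largest total degree of the reduced polynomials giving its coordinates.

\begin{thm}\label{thm:main}
Let $H$ be a finite abelian group and let $\Ga=\Cay(H,S)$.
\begin{enumerate}
\item[(1)] $\Ga$ is non-normal if and only if it is of wreath, Hamming or quadratic type.
\item[(2)] If $|H|$ is odd, then $\Ga$ is of quadratic type if and only if $H$ carries a nonzero commutative ring multiplication with $H^3=0$ such that $S(h+ah)=S(h)$ for all $a,h\in H$.
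\item[(3)] If $H=\F_p^n$, then $\Ga$ is non-normal if and only if it is of Hamming type, or it has an automorphism of degree $2$, or $p=2$ and it has an automorphism of degree $3$.
\item[(4)] If $|H|$ is odd and $\Ga$ is not of wreath type, then $H=K_1\oplus\dots\oplus K_b\oplus Y$, where $b\geq0$ and each $|K_i|$ is a prime at least $5$, and $\Aut(\Ga)$ has a normal subgroup
\[
\Sym(K_1)\times\dots\times\Sym(K_b)\times G^*
\]
acting coordinatewise, with quotient isomorphic to a subgroup of $\Sym(b)$. Here $G^*\leq\Sym(Y)$, and $F(G^*)$ contains the translations of $Y$.
\end{enumerate}
\end{thm}

One consequence is a test that can be read directly from the connection set.

\begin{cor}\label{cor:lines}
Let $|H|$ be odd and let $S$ be a generating subset of $H$. Suppose that $S$ contains no coset of a subgroup of order $3$, and at most $p-2$ elements of each coset of each subgroup of prime order $p\geq5$. Then $\Cay(H,S)$ is normal.
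\end{cor}

\subsection{Earlier work on normal Cayley graphs}\label{sub:earlier}
For $|H|$ prime, Theorem~\ref{thm:main}~(1) amounts to Burnside's theorem on groups of prime degree, see \cite[11.7]{Wie}. For cyclic groups, normality was characterised by Evdokimov and Ponomarenko~\cite{EP}, using the structure theory of Schur rings due to Leung and Man~\cite{LM}. Parts (1) and (4) are modelled on that theory, in which generalised wreath products and complete factors already appear. For non-cyclic groups the answers known to us concern special families, such as $\Z_p^2$ \cite{DW}, $\Z_p^3$ \cite{DK}, graphs of small valency \cite{BFSX}, and vertex-primitive graphs \cite{Li,LP}.

The closest general result is that of Dobson, Spiga and Verret~\cite{DSV}. In order to count Cayley graphs of abelian groups, they analysed the non-normal ones for which the stabiliser of $S$ in $\Aut(H)$ is trivial or generated by $-1$. We follow them in passing to a minimal subgroup that does not normalise $T$, but we place no restriction on this stabiliser.

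When $\Ga$ is normal, finding $\Aut(\Ga)$ is the same as finding the stabiliser of $S$ in $\Aut(H)$. For multiplicative subgroups of finite fields this second problem has recently been treated by Ponomarenko~\cite{Pon} and by Feng, Hollmann, Li and Xiang~\cite{FHLX}.

\subsection{Commentary on Theorem~\ref{thm:main}: the three sources of automorphisms}\label{sub:comm}

\begin{rk}\label{rk:main}
(a) Since colours are allowed, the theorem applies to every $2$-closed permutation group with an abelian regular subgroup. In particular it applies to the automorphism groups of all translation association schemes, including cyclotomic schemes and their fusions.

(b) In Definition~\ref{def:types}~(c), the map $g$ is determined by the $\beta_u$, the $c_u$ and its values on coset representatives of $U$, of which there are at most two. A permutation of this form is an automorphism precisely when each $1+\beta_u$ preserves $S$ and $g$ preserves the colours of the pairs starting at those representatives. The use of a ring in part (2) follows the correspondence between abelian regular affine groups and radical rings in~\cite{CDS}.

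(c) The proof relies on the classification of the finite simple groups through Li's theorem~\cite{Li}, stated below as Theorem~\ref{thm:li}.

(d) Part (4) fails for even order, as the complete graph on $\Z_4$ shows. For graphs of wreath type we prove non-normality but do not determine the full automorphism group.
\end{rk}

\begin{prob}
Extend Theorem~\ref{thm:main}~(4) to graphs of wreath type, and find its analogue for groups of even order.
\end{prob}

The following examples show that quadratic type cannot be omitted, and that subgroups of index $2$ and maps of degree $3$ are really needed.

\begin{examp}\label{ex:1}
(a) Let $p$ be odd, let $I$ be the ideal $(X_1,X_2)$ of $\F_p[X_1,X_2]$, and let $H=I/I^3$. Give $h$ the colour $h+hH$. By part (2), $\Ga$ is of quadratic type. It is not of Hamming type, since $h$ and $2h$ have different colours for $h\neq0$. It is not of wreath type, since a nonzero binary quadratic form has at most two linear factors, and so cannot lie in $hH$ for all $h$ outside a proper subgroup.

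(b) Let $\F$ be a field of order $2^k\geq4$, and put $Q(x)=\Tr(x_1x_2)\in\F_2$ for $x\in\F^2$. On $H=\F^2\oplus\F_2\oplus\F_2$ use three disjoint sets of colours as follows. Give $(x,\epsilon,1)$ the colour $\epsilon+Q(x)$, give $(x,\epsilon,0)$ the colour $\F x$ if $x\neq0$, and give $(0,\epsilon,0)$ the colour $\epsilon$. Up to a translation, an automorphism fixes the last coordinate $i$. For each $i$ it induces a permutation of $\F^2$ preserving all directions. It therefore has the form
\[
(x,\epsilon,i)\mapsto(\rho_ix+a_i,\ \epsilon+f_i(x),\ i),
\]
subject only to $f_0(x)+f_1(y)=Q(x+y)+Q(\rho_0x+\rho_1y+a_0+a_1)$. This equation is soluble exactly when $\rho_0\rho_1=1$. If $\rho_0=1$ the map is affine. Otherwise $f_0+f_1$ has nonzero quadratic part $\Tr((\rho_0^2+\rho_0^{-2})x_1x_2)$. Thus $\Ga$ is non-normal, and all its non-affine automorphisms have degree $3$.
\end{examp}

Section~\ref{sec:prelim} collects the facts we need and gives the easy half of part (1). The other half is proved in Section~\ref{sec:one}. Parts (2) and (3) and the corollary follow in Section~\ref{sec:two}, and part (4) is proved in Section~\ref{sec:odd}.

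\section{Preliminaries}\label{sec:prelim}

\subsection{Groups containing the translations.}
Permutations act on the left, and $X^g=gXg^{-1}$. We write $G_x$ for a point stabiliser. Except in the notation $T_U$, a set as subscript denotes a setwise stabiliser.

An abelian regular group is its own centraliser in the symmetric group. Every $T$-invariant partition of $H$ consists of the cosets of a subgroup. This applies to the block systems of a group containing $T$, and to the orbits of a group normalised by $T$. If $T\leq G\leq\Aut(\Ga)$, then $G=TG_0$ and $S$ is constant on the $G_0$-orbits.

\subsection{Graphs of wreath and Hamming type.}

\begin{lem}\label{lem:factor}
Suppose that $H=K\oplus Y$ with $|K|\geq5$, and that $S$ is constant on $(K\setminus\{0\})+y$ for each $y\in Y$. Then $\Sym(K)$, acting on the first coordinate, lies in $\Aut(\Ga)$. If $|K|$ is not prime, then $\Ga$ is of wreath type.
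\end{lem}

\begin{proof}
The first statement is clear. For the second, take $L\leq K$ of least prime order and $U=L+Y$.
\end{proof}

\begin{lem}\label{lem:easy}
A Cayley graph of wreath, Hamming or quadratic type is non-normal.
\end{lem}

\begin{proof}
For quadratic type this is part of the definition. For wreath type, take the automorphism that adds a fixed nonzero element of $L$ on $U$ and fixes all other points. For Hamming type, take a transposition in $\Sym(K)$. Each of these fixes more than half of the points, but not all. They are not affine, since the fixed point set of an affine map is empty or a coset.
\end{proof}

\subsection{Primitive groups with an abelian regular subgroup}

\begin{thm}[Li {\cite[Theorem 1.1]{Li}}]\label{thm:li}
Let $X$ be a finite primitive group, not of affine type, with an abelian regular subgroup. Then the socle of $X$ is $E^l$ acting coordinatewise on $\Delta^l$, where $E$ is nonabelian simple and $l\geq1$. The regular subgroup is a direct product of $l$ groups, each regular on one coordinate. If $R$ is one of these and $m=|\Delta|$, then one of the following holds.
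\begin{enumerate}
\item[(a)] $E=\Alt(m)$.
\item[(b)] $E=\PSL(d,s)$, $m=\frac{s^d-1}{s-1}$, $R$ is cyclic and $ER\geq\PGL(d,s)$. Unless $(d,s)=(2,8)$, $R$ is a Singer group.
\item[(c)] $(E,R)$ is $(\PSL(2,11),\Z_{11})$, $(M_{11},\Z_{11})$, $(M_{12},\Z_2\times\Z_6)$ or $(M_{23},\Z_{23})$.
\end{enumerate}
In every case $E$ is $2$-transitive on $\Delta$.
\end{thm}

\begin{lem}\label{lem:list}
Let $E,R,\Delta,m$ be as in Theorem~\ref{thm:li}.
\begin{enumerate}
\item[(i)] $R$ is its own centraliser in $\Aut(E)$.
\item[(ii)] If $m$ is odd and some element of $\Sym(\Delta)$ normalises $E$ and inverts $R$, then $E$ is $\Alt(m)$ or $\PSL(2,2^k)$.
\item[(iii)] Either $ER$ is $3$-transitive, or it has two orbits on ordered triples of distinct points. In the latter case the orbit of a triple depends only on its underlying set, and some $4$-set has exactly one $3$-subset in one of the orbits.
\end{enumerate}
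\end{lem}

\begin{proof}
(i), (ii) \ Let $E=\PSL(d,s)$ with $d\geq3$ and $s=r^f$, $r$ prime. The normaliser of $R$ in $\PGaL(d,s)$ acts on $R$ by the powers $r^i$, $0\leq i<df$, and some duality inverts $R$. Both statements follow if $r^i\not\equiv-1\pmod m$ for all $i$. If $r^i\equiv-1$, then also $r^{df-i}\equiv-1$, whence $m\leq s^{d/2}+1$, which is false.

Statement (i) is clear if $\Aut(E)$ acts on $\Delta$. This leaves three groups. For $\Alt(6)$, an outer automorphism of $\Sym(6)$ does not fix a $6$-cycle. For $\PSL(2,11)$, the group $\Z_{11}$ is self-centralising in $\PGL(2,11)$. For $M_{12}$, an element of order $3$ in $R$ has centraliser $\Z_3\times\Sym(4)$ in $\Aut(M_{12})$, see \cite{Atlas}, and $R$ is self-centralising in this group. For (ii), it remains to note that in the cases of (c) with $m$ odd, $E$ is its own normaliser in $\Sym(\Delta)$ and $N_E(R)$ has odd order.

(iii) \ Only $\PSL(d,s)$ with $d\geq3$ and $\PSL(2,11)$ need attention. In the first case the orbits are the collinear and the non-collinear triples, and we take three collinear points and a point off their line. In the second case the orbits are the triples inside a block of the invariant $2$-$(11,5,2)$ design, and the others, which we call special. Each pair lies in three special triples. So, given a special triple, at most six of the eight other points form a special triple with two of its points, and we adjoin one that does not.
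\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(1)}\label{sec:one}

In view of Lemma~\ref{lem:easy}, we assume throughout this section that $\Ga$ is non-normal and of neither wreath nor quadratic type. We prove that it is of Hamming type.

Choose $G$ minimal among the subgroups of $\Aut(\Ga)$ that contain $T$ and do not normalise it, and choose $G$ soluble if possible. Then $M=N_G(T)$ contains every proper subgroup of $G$ that contains $T$. Let $C$ be the core of $M$ in $G$, let bars denote images in $\ol G=G/C$, and put $q=|\ol T|$. By minimality,
\begin{equation}\label{eq:normal}
\text{if $N\trianglelefteq G$, then $N\leq C$ or $G=NT$.}
\end{equation}
Also $[C,T^g]\leq T^g\cap C$ for all $g\in G$.

\begin{lem}\label{lem:gen}
We have $q\geq3$. If $g\in G\setminus M$, then $G=\brac{T,T^g}$ and $T\cap T^g=Z(G)$.
\end{lem}

\begin{proof}
Let $g\in G\setminus M$, and define $U,Z\leq H$ by $T_U=T\cap C$ and $T_Z=T\cap T^g\cap C$. For $u\in U$ the element $\alpha=gt_ug^{-1}$ lies in $T^g\cap C$. So it is affine, say $\alpha(y)=y+\beta_u(y)+c_u$, and $\alpha t_h\alpha^{-1}t_h^{-1}=t_{\beta_u(h)}$. Now $[\alpha,T]\leq T_U$, $[\alpha,T_U]\leq T_Z$ and $[\alpha,T_Z]=1$. Since $\Ga$ is not of quadratic type, $q=|H:U|\geq3$.

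In particular the maximal subgroup $M$ is not normal, so $M^g\neq M$. As $M^g$ is the only maximal subgroup containing $T^g$, we get $G=\brac{T,T^g}$. Hence $T\cap T^g\leq Z(G)$. The reverse inclusion holds because $T$ and $T^g$ are self-centralising.
\end{proof}

From now on $Z$ denotes both $Z(G)$ and the corresponding subgroup of $H$.

\begin{lem}\label{lem:top}
Let $R$ be a minimal normal subgroup of $\ol G$. If $R$ is abelian, then $\ol T$ acts faithfully and irreducibly on it. In that case $\ol T$ is cyclic of order prime to $|R|$, and its non-identity elements act fixed-point-freely. If $R$ is nonabelian, then $\ol G$ is almost simple with socle $R$.
\end{lem}

\begin{proof}
By \eqref{eq:normal}, $\ol G=R\ol T$. If $R$ is abelian, then $\ol T$ is irreducible on $R$. The kernel of this action is central in $\ol G$ and lies in the core-free subgroup $\ol M$, so it is trivial. The remaining assertions in this case follow from Schur's lemma.

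Let $R=E_1\times\dots\times E_k$ with the $E_i$ nonabelian simple. Then $C_{\ol G}(R)$ is abelian and normal. It is trivial by \eqref{eq:normal}, since $\ol G$ is insoluble. Suppose that $k>1$. Let $T_1$ be the normaliser of $E_1$ in $\ol T$, and let $X$ be maximal among the proper $T_1$-invariant subgroups of $E_1$. Then $\brac{X,\ol T}\neq\ol G$, so $X\leq\ol M$. Fix $t\in\ol T\setminus T_1$. The elements $x^{-1}x^t$, for $x\in X$, lie in $\ol T$, so they commute with each other and with $T_1$. Looking at their $E_1$-components, we see that $X$ is abelian and centralised by $T_1$. Thus the semidirect product $E_1\rtimes T_1$ has the abelian maximal subgroup $X\times T_1$. This contradicts Herstein's theorem~\cite{Her} that a finite group with an abelian maximal subgroup is soluble.
\end{proof}

For $g\notin M$ put $W=(T\cap C)(T^g\cap C)$. The two factors are abelian normal subgroups of $C$ meeting in $Z$. Both $T$ and $T^g$ normalise $W$ and centralise $C/W$. Hence $W$ is the normal closure of $T\cap C$ in $G$, and $[C,G]\leq W$. Put $V=W/Z$ and $A=(T\cap C)/Z$. Then $V$ is an abelian group, which we write additively, and
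\begin{equation}\label{eq:sum}
V=A\oplus A^g\qquad\text{for all }g\in G\setminus M.
\end{equation}
Modules of this shape are familiar from the theory of rank one groups~\cite{Tim}. As $T$ centralises $A$ and $V/A$, each $t\in T$ defines a homomorphism $\delta_t\colon V/A\to A$ by $v+A\mapsto tv-v$, and $\delta_{tt'}=\delta_t+\delta_{t'}$. Let $D$ be the kernel of $G$ on $V$, so that $W\leq D$.

\begin{lem}\label{lem:delta}
Suppose that $A\neq0$, and let $t\in T\setminus C$ and $g\in G\setminus M$. Then $D\leq C$, $t\notin M^g$, and $\delta_t$ is an isomorphism. Moreover $\ol T$ and $V$ are elementary abelian $p$-groups for one prime $p$, and $q\leq|A|$.
\end{lem}

\begin{proof}
The group $DT$ normalises $A$, so $D\leq C$ by \eqref{eq:normal} and \eqref{eq:sum}. If $t\in M^g$, then $[A^g,t]\leq A\cap A^g=0$, so $t\in D\leq C$, which is false. Hence $\brac{t,T^g}=G$. An element of $A^g$ fixed by $t$ is therefore fixed by $G$, and so lies in $A\cap A^g=0$. Thus $\delta_t$ is injective, and hence bijective. If the prime $p$ divides $|A|$, then $\delta_{t^p}=p\delta_t$ is not bijective. So $t^p\in C$ and $pA=0$. Evaluating the maps $\delta_t$ at a nonzero element of $V/A$ gives $q\leq|A|$.
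\end{proof}

\begin{lem}\label{lem:regular}
If $A\neq0$, then $|A|=q$, the group $W$ is regular on $H$, and $G_0$ is transitive on $V\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $B=W_0Z/Z$. This is a $G_0$-invariant subspace with $B\cap A=0$. Suppose that $B\neq0$. Since $G=TG_0$, the $G$-conjugates of $B$ are the $q$ subspaces $tB$ with $t\in\ol T$. Their sum is a submodule $X=B\oplus A_1$, where $A_1=X\cap A$. Since $X\geq A_1\oplus A_1^g$ for $g\notin M$, we have $|B|\geq|A_1|$. Hence for $1\neq t\in\ol T$ the map $\delta_t$ gives an isomorphism $B\to A_1$, and $tB$ is a complement to $B$ in $X$.

Suppose that $p$ is odd. Let $\pi_t$ be the projection of $X$ onto $B$ along $tB$. On $A_1$ it equals $-\delta_t^{-1}$. The map $\pi=\sum_{t\neq1}\pi_t$ commutes with $G_0$. It is $-1$ on $B$, and it is $0$ on $A_1$ because $\delta_{t^{-1}}=-\delta_t$. So $A_1=\ker\pi$ is a nonzero subspace of $A$ invariant under $TG_0=G$, contrary to \eqref{eq:sum}.

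Suppose that $p=2$, so $q\geq4$. We work first in $G/D$. Let $t$ and $s$ be involutions in the images of $T$ and $T^g$, where $g\notin M$. Suppose that $\brac{ts}$ contains an involution $j$. Then $tj$ is conjugate to $t$ or $s$. It also normalises $C_V(t)=A$, so it lies in $M/D$. By Lemma~\ref{lem:delta} it lies in the image of $T$, and hence so does $j$. In the same way $j$ lies in the image of $T^g$, which contradicts Lemma~\ref{lem:delta}. So $ts$ has odd order, and $t$ is conjugate to $s$. Thus all $q-1\geq3$ involutions in the image of $T$ are conjugate, and therefore $G/D$ has no quotient of order $2$.

Now take a primitive quotient of the action of $G/D$ on the conjugates of $B$. Its degree is a power of $2$, so the induced group is nonabelian and has trivial centre. As $C/D$ is central, the induced group is a quotient of $\ol G$, and by \eqref{eq:normal} it is $\ol G$ itself. Since $\ol T$ is not cyclic, Lemma~\ref{lem:top} and Theorem~\ref{thm:li} show that $\ol G\geq\Alt(q)$ with $q\geq8$. The stabiliser of a $\ol T$-invariant partition into two halves is then a proper subgroup containing $\ol T$ and a $3$-cycle. A $3$-cycle fixes too many points to normalise $\ol T$, so this contradicts the minimality of $G$.

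Hence $B=0$ and $W$ is semiregular. Then $|Z||A|^2=|W|\leq|H|=q|Z||A|$, so $|A|=q$ and $W$ is regular. It follows that $T$ is transitive on each nontrivial coset of $A$ in $V$, and $T^g$ on each nontrivial coset of $A^g$. So $G=WG_0$ is transitive on $V\setminus\{0\}$, and hence so is $G_0$.
\end{proof}

\begin{lem}\label{lem:Azero}
If $A=0$, then $G$ induces on $H/Z$ an almost simple $2$-transitive group.
\end{lem}

\begin{proof}
Here $T\cap C=W=Z$ and $|H:Z|=q$. Let $N$ be the kernel of $G$ on $H/Z$. Since $N$ centralises $Z$, its elements have the form $x\mapsto x+f(x)$ with $f\colon H/Z\to Z$. We regard $N$ as an abelian group of such functions, on which $\ol T$ acts by translation.

Suppose that $N\not\leq C$. Then $\ol N$ contains an abelian minimal normal subgroup $R$ of $\ol G$. As $q$ is prime to $|R|$, the $\ol T$-module $N$ has a submodule $N_1\cong R$. The subgroup $L=\{f(0)\mid f\in N_1\}$ of $Z$ is nonzero. For $u\notin Z$ the map $t_u-1$ is bijective on $N_1$, so each $\ell\in L$ equals $f(u)-f(0)$ for some $f\in N_1$. The element $x\mapsto x+f(x)-f(0)$ of $G_0$ then maps $u$ to $u+\ell$. So $\Ga$ is of wreath type, a contradiction.

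Thus $N\leq C$. Now $C/N$ is central in $G/N$, so it lies in $TN/N$, and $C=(T\cap C)N=N$. Hence $\ol G$ acts faithfully on $H/Z$. The orbits of a normal subgroup have length dividing $q$, so by Lemma~\ref{lem:top} the group $\ol G=E\ol T$ is almost simple, with socle $E$ say. Let $K$ be a minimal block containing $0$ and of size greater than $1$. The kernel of $\ol G$ on the cosets of $K$ contains $T_K$, and hence contains $E$. So the stabiliser of $K$ is $ET_K$, and it is faithful and primitive on $K$. Since $\ol T$ centralises $T_K$, Lemma~\ref{lem:list}~(i) gives $\ol T=T_K$. So $\ol G$ is primitive, and Theorem~\ref{thm:li} applies.
\end{proof}

By the last two lemmas, $G$ is $2$-transitive on $H/Z$ and $|H:Z|\geq5$. The stabiliser in $G_0$ of a nontrivial coset of $Z$ acts on that coset by translations from a subgroup $L\leq Z$. By $2$-transitivity $L$ does not depend on the coset, and $L=0$ since $\Ga$ is not of wreath type. Thus
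\begin{equation}\label{eq:rigid}
\text{an element of $G_0$ that fixes a coset of $Z$ fixes it pointwise.}
\end{equation}

\begin{lem}\label{lem:split}
There is a $G_0$-invariant subgroup $K$ with $H=K\oplus Z$.
\end{lem}

\begin{proof}
\noindent{\sc Case} $A=0$.\quad By \eqref{eq:rigid}, a $G_0$-orbit $X$ outside $Z$ meets each nontrivial coset of $Z$ once. For $x,y$ in different cosets define $c(x,y)\in Z$ by $y-x\in X+c(x,y)$. For points in three different cosets put
\[
\omega(x,y,w)=c(x,y)+c(y,w)-c(x,w).
\]
This function is $G$-invariant and depends only on the three cosets. For four different cosets it satisfies $\omega(y,w,v)-\omega(x,w,v)+\omega(x,y,v)=\omega(x,y,w)$. By Lemma~\ref{lem:list}~(iii), $\omega$ is a constant $\kappa$. Replacing $X$ by $X+\kappa$, we may take $\omega=0$.

Then $a+b\in X$ whenever $a,b\in X$ and $a+b\notin Z$. If $a,a'\in X$ and $a+a'\in Z$, choose $b\in X\setminus\{a'\}$. Then $a'+(a+b)$ and $b$ are elements of $X$ in the same coset, so $a+a'=0$. Hence $K=X\cup\{0\}$ is as required.

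\smallskip
In the remaining cases $A\neq0$. We identify the points with the elements of $W$, on which $G_0$ acts by conjugation. Write $t\in T$ as $w\alpha$ with $w\in W$ and $\alpha\in G_0$. As $t$ runs over $T$, $w$ runs over $W$. The element $\alpha$ acts on $V$ as $t$ does, so it centralises $T\cap C$ by \eqref{eq:rigid}. Hence $w$ centralises $T\cap C$ too. It follows that $W$ is abelian, and we write it additively.

By \eqref{eq:rigid}, the projection $W\to V$ has a $G_0$-equivariant section $\sigma$ with $\sigma(0)=0$. We may add a fixed element of $Z$ to all its other values. It suffices to find such a section that is a homomorphism. Its image is then normal in $G$, and we take for $K$ the orbit of this image containing $0$.

\smallskip
\noindent{\sc Case} $A\neq0$, $p$ odd.\quad Let $0\neq a\in A$ and $x\in V\setminus A$. Choose $\alpha\in G_0$ fixing $A$ pointwise with $\alpha x=x+a$. By \eqref{eq:rigid}, the endomorphism $\alpha-1$ of $W$ factors through $V/A$. With $b=(\alpha-1)\sigma(x)$ we get
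\[
\sigma(x+a)=\sigma(x)+b,\qquad\sigma(x+2a)=\sigma(x)+2b.
\]
Now $x$ lies in a conjugate $A'$ of $A$ with $a\notin A'$. So there is $\alpha'\in G_0$ fixing $A'$ pointwise with $\alpha'a=a+x$. Put $b'=(\alpha'-1)\sigma(a)$, and note that $pb'=0$. Applying $\alpha'$ to $\sigma(a)$ and $(\alpha')^{(p+1)/2}$ to $\sigma(2a)$ gives
\[
\sigma(x+a)=\sigma(a)+b',\qquad\sigma(x+2a)=\sigma(2a)+b'.
\]
So $b=\tau(a)$, where $\tau$ is the equivariant section $v\mapsto\sigma(2v)-\sigma(v)$. Therefore $\tau(x+a)=\alpha\tau(x)=\tau(x)+\tau(a)$. Computing $\tau(x+a+a')$ in two ways shows that $\tau$ is also additive on $A$. By equivariance $\tau$ is a homomorphism.

\smallskip
\noindent{\sc Case} $A\neq0$, $p=2$.\quad The conjugates of $A$ form the spread of a translation plane of order $q\geq4$, and each is the axis of a group of $q$ shears. Such a plane is Moufang by the Skornyakov--San Soucie theorem, and hence Desarguesian by the Artin--Zorn theorem, see \cite[Chapter VI]{HP}. So we may take $V=\F_q^2$ and $A=0\oplus\F_q$, with $G_0$ acting as $\SL(2,q)$.

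The element $2\sigma(v)\in Z$ is the same for all $v\neq0$. It equals $2(\sigma(v)+\sigma(v')-\sigma(v+v'))$ for distinct nonzero $v,v'$, so it lies in $2Z$, and we may assume that it is $0$. Put $\omega(v,v')=\sigma(v)+\sigma(v')+\sigma(v+v')\in Z$, so that
\begin{equation}\label{eq:cocycle}
\omega(v_1,v_2)+\omega(v_1+v_2,v_3)=\omega(v_2,v_3)+\omega(v_1,v_2+v_3).
\end{equation}
For independent $v,v'$, invariance gives $\omega(v,v')=\phi(\det(v,v'))$ for some function $\phi$ on $\F_q\setminus\{0\}$. By \eqref{eq:cocycle},
\[
\phi(a)+\phi(a+b)=\phi(c)+\phi(c+b)\qquad\text{for }a,c\notin\{0,b\}.
\]
So for distinct nonzero $a,b$ the symmetric expression $\phi(a)+\phi(b)+\phi(a+b)$ depends only on $b$, and hence is constant. Adding this constant to the values of $\sigma$ on $V\setminus\{0\}$, and setting $\phi(0)=0$, we make $\phi$ additive. Then \eqref{eq:cocycle}, with $v_2,v_3$ dependent, shows that $\omega=\phi\circ\det$ on all pairs.

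For $y\in\F_q$, let $\alpha_y\in G_0$ be such that the map $w\mapsto\sigma(y,0)+\alpha_yw$ lies in $T$. Since $T$ is abelian,
\[
(\alpha_y-1)\sigma(x,0)=(\alpha_x-1)\sigma(y,0).
\]
Reading this in $V$, and rescaling the second coordinate, we may assume that $\alpha_y(x,a)=(x,a+xy)$. The left side is then $\sigma(0,xy)+\phi(x^2y)$, so $\phi(x^2y)=\phi(xy^2)$. Any composite of $\phi$ with an $\F_2$-linear functional has the form $a\mapsto\Tr(\mu a)$, and the last equation gives $\mu^2x^4=\mu x$ for all $x$. Thus $\mu=0$, or $q=4$ and $\mu=1$. If $\phi=0$, then $\sigma$ is a homomorphism as required.

Otherwise $q=4$, and $\omega$ is the symplectic form $\Tr\circ\det$ with values in a subgroup of $Z$ of order $2$. Each isometry $\gamma\in\Sp(4,2)$ lifts to the automorphism $\sigma(v)+\zeta\mapsto\sigma(\gamma v)+\zeta$ of $W$, where $\zeta\in Z$. This lift preserves every $G_0$-orbit, so it lies in $\Aut(\Ga)$. Let $\Pi$ be the group of lifts of the isometries fixing $(0,1)$. It has order $48$, and $T\leq W\Pi$. It does not preserve $A=C_V(T)$, so the soluble group $W\Pi$ does not normalise $T$. But $G$ involves $\SL(2,4)$, which contradicts our choice of $G$.
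\end{proof}

The $G_0$-orbits are now the sets $\{y\}$ and $(K\setminus\{0\})+y$ with $y\in Z$. By Lemma~\ref{lem:factor}, $|K|$ is prime and $\Ga$ is of Hamming type. This proves Theorem~\ref{thm:main}~(1). \qed

\section{Proof of Theorem~\ref{thm:main}~(2) and (3)}\label{sec:two}

\noindent\textit{Proof of Theorem~\ref{thm:main}~(2).} \ Let $g$ be as in Definition~\ref{def:types}~(c). Here $U=H$, and composing with a translation we may assume that $g(0)=0$. Then $c_u=g(u)$ and
\[
g(x+u)-g(x)-g(u)=\beta_u(g(x)).
\]
Define $a\cdot h=\beta_{g^{-1}(a)}(h)$. By the displayed equation this product is commutative, hence biadditive, and it is nonzero since $g$ is not affine. All products of three elements vanish. The map $h\mapsto h+ah+a$ is a $g$-conjugate of a translation, so it is an automorphism. Hence $S(h+ah)=S(h)$.

Conversely, given such a ring, the map $g(x)=x+\frac12x^2$ is a non-affine bijection, with inverse $x\mapsto x-\frac12x^2$. We have
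\[
g(x+h)-g(x)=h+(x+\tfrac12h)h=h\,g(x)+g(h).
\]
The middle expression shows that $g\in\Aut(\Ga)$. The last shows that $g$ has the required form, with $U=H$ and $Z=H^2$. \qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:main}~(3).} \ Each of the stated conditions implies non-normality. For the converse we use part (1). If $\Ga$ is of wreath type, then $|H:U|\geq3$, so there is a function $f\colon H/U\to\F_p$ of degree $2$. For $0\neq\ell\in L$, the map $x\mapsto x+f(x)\ell$ is an automorphism of degree $2$.

Suppose that $\Ga$ is of quadratic type. If $p$ is odd, take the map $x\mapsto x+\frac12x^2$ above. If $p=2$, let $\partial_u$ denote the difference operator in direction $u$. For $u,v,w\in U$ we have $\beta_u\beta_v\beta_w=0$, so $\partial_w\partial_v\partial_ug=\beta_u\beta_v(c_w)$ is constant. Choose a basis of $H$ with at most one vector outside $U$. All fourth differences of $g$ along distinct basis vectors vanish, so $g$ has degree $2$ or $3$. \qed

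\medskip
\noindent\textit{Proof of Corollary~\ref{cor:lines}.} \ The set $S$ lies in no proper subgroup and contains no coset of a nonzero subgroup. So $\Ga$ is not of wreath type. If it were of Hamming type, $S$ would contain some $(K\setminus\{0\})+y$, contrary to hypothesis. For a ring as in part (2) we have $s+sH\subseteq S$ for all $s\in S$. Then $sH=0$ for all $s\in S$, and the multiplication is zero. So $\Ga$ is normal by part (1). \qed

\section{The case where $|H|$ is odd: Proof of Theorem~\ref{thm:main}~(4)}\label{sec:odd}

Let $|H|$ be odd, suppose that $\Ga$ is not of wreath type, and now let $G=\Aut(\Ga)$. For a prime $p$, let $z_p$ be the automorphism of $H$ that inverts the Sylow subgroup $H_p$ and fixes its complement $H_{p'}$. Let $z$ be the map $x\mapsto-x$. These are multiplications by integers prime to $|H|$, so they normalise $G$ by Schur's multiplier theorem \cite[23.9]{Wie}.

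Let $U$ be the subgroup whose cosets are the $F(G)$-orbits. Let $N$ be the kernel of $G$ on $H/U$, and let $D_h$ be the kernel of $N$ on $U+h$.

\begin{lem}\label{lem:z}
The group $[G_U,z_p]$ induces a $p$-group on $U$, and $[G_U,z]$ induces a nilpotent group of odd order on $U$. If $U=H$, then $T\leq F(G)$.
\end{lem}

\begin{proof}
Let $J$ be the group induced on $U$ by $G_U$. Then $F(J)$ is transitive, and so has odd order. The orbits of its Sylow $p$-subgroup and of its $p$-complement are the cosets of $U_p$ and of $U_{p'}$. Hence $J\leq\Sym(U_p)\times\Sym(U_{p'})$, and $z_p$ is trivial on the second factor. Let $X$ be the group induced by $J\brac{z_p}$ on $U_p$. Then $Q=O_p(X)$ is transitive.

Take a maximal chain $0=B_0<\dots<B_k=U_p$ of blocks of $X$. The primitive group induced on $B_i/B_{i-1}$ has a transitive normal $p$-subgroup, so it is of affine type. In it $z_p$ has a unique fixed point, so $z_p$ inverts the socle and is central in the point stabiliser. Thus $[X_0,z_p]$ lies in the kernel $X_1$ of the action of $X_0$ on all the $B_i/B_{i-1}$.

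Let $x\in X_1$ be a $p'$-element, and let $Q_i$ be the stabiliser of $B_i$ in $Q$. Then $x$ fixes each coset of $Q_{i-1}$ in $Q_i$, so $Q_i=C_{Q_i}(x)Q_{i-1}$ by coprime action. Hence $C_Q(x)$ is transitive and $x=1$. So $X_1$ is a $p$-group, and $[X,z_p]\leq QX_1$ is a $p$-group.

Therefore each $z_p$ centralises $J/F(J)$, and so does their product $z$. If $U=H$, then $T=[T,z]\leq F(G)$.
\end{proof}

\begin{lem}\label{lem:indep}
Let $P\leq N$ be normalised by $T$. If $P\leq D_0D_h$ for all $h$ outside some proper subgroup $Y$ of $H$, then $P=1$.
\end{lem}

\begin{proof}
The $P$-orbits are the cosets of a subgroup $L$. For $\ell\in L$ and $h\notin Y$, some element of $D_h$ maps $(0,h)$ to $(\ell,h)$. Hence $\ell\neq h$ and $S(h)=S(h-\ell)$. So $L\leq Y$, and $S$ is constant on the cosets of $L$ outside $Y$. As $\Ga$ is not of wreath type, $L=0$.
\end{proof}

\begin{lem}\label{lem:central}
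For each prime $p$ we have $[N,T_{H_p}]\leq O_p(N)$.
\end{lem}

\begin{proof}
Let $h\in H$, and let $t$ be the $p$-part of $t_h$. Let $D/D_0D_h=O_p(N/D_0D_h)$. By Lemma~\ref{lem:z} and its translate, both $z_p$ and $t_hz_pt_h^{-1}$ normalise $D$ and centralise $N/D$. Their product is $t^{\pm2}$, so $[N,t]\leq D$. Thus all $p'$-elements of $[N,t]$ lie in $D_0D_h$.

Suppose that the lemma fails. Let $X$ be minimal among the $T$-invariant normal subgroups of $N/O_p(N)$ not centralised by $T_{H_p}$. Let $Y$ be the proper subgroup of those $h$ for which $t$ centralises $X$, and take $h\notin Y$. Then $t$ does not centralise $[X,t]$. For otherwise $\brac t$ is subnormal in $X\rtimes\brac t$, and $[X,t]\leq O_p(X)=1$. By minimality, $X$ lies in the image of the $T$-invariant normal subgroup $[N,t]$.

Let $P$ be generated by the $p'$-elements of the preimage of $X$ in $N$. These elements lie in $[N,t]O_p(N)$, and hence in $[N,t]$. So $1\neq P\leq D_0D_h$ for all $h\notin Y$, contrary to Lemma~\ref{lem:indep}.
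\end{proof}

A \emph{component} of $G$ is a subnormal quasisimple subgroup. We call it \emph{standard} if it is $\Alt(K)$ acting on the first coordinate of a decomposition $H=K\oplus Y$ as in Definition~\ref{def:types}~(b).

\begin{lem}\label{lem:comp}
If $T\not\leq F(G)$, then there is a nonempty $G$-invariant set of standard components.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:z}, $U\neq H$. Let $B$ be minimal among the blocks of $G$ properly containing $U$, and let $N_1$ be the kernel of $G$ on $H/B$.

Suppose that the primitive group induced on $B/U$ is of affine type, of $p$-power degree. As before, $z$ inverts its socle, so the image of $T_B=[T_B,z]$ lies in the socle. The same holds on every coset of $B$, so $T_BN/N\leq O_p(N_1/N)$. Hence $NT_{B_p}=NT_B$ is subnormal in $G$. By Lemma~\ref{lem:central}, it has the normal $p$-subgroup $O_p(N)T_{B_p}$. So $T_{B_p}\leq F(G)$ and $B=U$, a contradiction. Therefore Theorem~\ref{thm:li} applies to this primitive group.

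The simple subnormal subgroups $\ol E$ of $N_1/N$ form a nonempty $G$-invariant set. On each set $(B+h)/U$, such a group induces either the trivial group or one simple factor of the socle. Distinct ones commute, so they do not induce the same factor. Fix $\ol E$ and let $\widehat E$ be its preimage in $G$. Let $E$ be the smallest normal subgroup of $\widehat E$ with $EN=\widehat E$. This exists and is perfect, because the commutator of two such subgroups is another. We prove in three steps that $E$ is a standard component.

\smallskip
\noindent{\sc Step 1:} \textit{$T$ and $z$ normalise $E$.}\quad Let $\Sigma$ be the union of the cosets of $B$ on which $\ol E$ acts nontrivially. Conjugating by a translation, we may assume that $0\in\Sigma$. Let $r_h$ be the reflection $x\mapsto2h-x$. By Theorem~\ref{thm:li}, the orbits of the different socle factors on $(B+h)/U$ are the cosets of different subgroups, so $r_h$ normalises each factor. Hence $r_h$ normalises $\ol E$ for $h\in\Sigma$. Since $r_hr_0=t_{2h}$ and $|H|$ is odd, the following are equivalent: $h\in\Sigma$; $r_h$ normalises $\ol E$; $t_h$ normalises $\ol E$. In particular $\Sigma$ is a subgroup.

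If $h\notin\Sigma$, then $\ol E$ and $\ol E^{\,r_h}$ are distinct commuting groups that fix $U+h$. So the normal subgroup $[G_{U+h},r_h]$ of $G_{U+h}$ covers $\ol E$, and hence contains $E$. As $E$ is perfect, Lemma~\ref{lem:z} shows that it fixes $U+h$ pointwise. Thus $E$ fixes every point outside $\Sigma$. Some element of $E$ maps a point $x\in\Sigma$ to $x+\ell$ with $0\neq\ell\in\Sigma$. Then $S(h)=S(h+\ell)$ for all $h\notin\Sigma$. Since $\Ga$ is not of wreath type, $\Sigma=H$.

\smallskip
By Lemma~\ref{lem:list}~(ii), $\ol E$ acts on each of its orbits in $H/U$ as $\Alt(m)$ or $\PSL(2,2^k)$, of odd degree $m\geq5$. This action is $3$-transitive, and its class of point stabilisers is invariant under $\Aut(\ol E)$. So all the stabilisers $\ol E_{U+h}$ are conjugate in $\ol E$. The elements $h$ with $\ol E_{U+h}=\ol E_U$ form a proper subgroup $Y$ of $H$.

\smallskip
\noindent{\sc Step 2:} \textit{$[E,N]=1$.}\quad Let $\Lambda_h$ be the pointwise stabiliser of $U+h$ in $\widehat E$, and let $\ol\Lambda_h$ be its image in $\ol E$. The group $\ol E_U$ is $2$-transitive of even degree $m-1$. So its normal subgroup $[\ol E_U,z]$ is nontrivial, and hence of even order. By Lemma~\ref{lem:z}, $\ol\Lambda_0\neq1$. Thus, in the action of degree $m$, each $\ol\Lambda_h$ is normal in a point stabiliser and transitive on the other points.

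Let $h\notin Y$. Then $\brac{\ol\Lambda_0,\ol\Lambda_h}$ is transitive, so it contains all conjugates of $\ol\Lambda_0$ and equals $\ol E$. Now $[\Lambda_0,N]\leq D_0$ and $[\Lambda_h,N]\leq D_h$. So $D_0D_h$ is normal in $\widehat E$, and the centraliser of $N/D_0D_h$ in $\widehat E$ is a normal subgroup covering $\ol E$. Therefore $[E,N]\leq D_0D_h$, and Lemma~\ref{lem:indep} gives $[E,N]=1$.

\smallskip
\noindent{\sc Step 3:} \textit{$E$ is a standard component.}\quad By Step 2, $E$ is quasisimple with centre $E\cap N$. The centre induces a semiregular group on each $E$-orbit, so it has odd order. From the Schur multipliers \cite{Atlas}, $E$ is simple or $E=3\cdot\Alt(7)$.

If $\ol E=\Alt(m)$ with $m\geq7$, then $[E_U,z]=E_U$ is $\Alt(m-1)$ or $3\cdot\Alt(6)$, and is perfect. Otherwise $E=\PSL(2,2^k)$ with $k\geq2$. Then $z$ acts on the projective line as an involution with one fixed point, that is, as a unipotent element. So $[E_U,z]$ is a $2$-group. In both cases Lemma~\ref{lem:z} shows that $[E_U,z]$ is trivial on $U$. So $E_U$ fixes $0$, the unique fixed point of $z$.

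It follows that $E_h=E_{U+h}$ for all $h$. So the $E$-orbits are the cosets of a subgroup $K$ of order $m$, and each meets every coset of $Y$ once. Thus $H=K\oplus Y$. Since $E$ fixes the cosets of $K$ and permutes those of $Y$, it acts on the first coordinate only, and it does so $2$-transitively. By Lemma~\ref{lem:factor}, $m$ is prime and $\Sym(K)\leq G$. As $E$ is subnormal in $G$, it equals $\Alt(K)$.
\end{proof}

Now let $\{E_1,\dots,E_b\}$ be any $G$-invariant set of standard components, with decompositions $H=K_i\oplus Y_i$. The cosets of $Y_i$ are the fixed point sets of the point stabilisers of $E_i$. For $j\neq i$ the group $E_j$ centralises $E_i$, so it fixes these cosets, and $K_j\leq Y_i$. Hence
\[
H=K_1\oplus\dots\oplus K_b\oplus Y,\qquad\text{where }Y=\textstyle\bigcap_iY_i.
\]
An element normalising every $E_i$ preserves the coset partitions of each $Y_i$ and of $K=\sum K_i$, so it acts coordinatewise. The kernel of the action of $G$ on $\{E_1,\dots,E_b\}$ is therefore
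\[
\Sym(K_1)\times\dots\times\Sym(K_b)\times G^*,
\]
where $G^*=\Aut(\Cay(Y,S^*))$ and $S^*(y)=(S(k+y))_{k\in K}$. The graph $\Cay(Y,S^*)$ is not of wreath type, since otherwise $\Ga$ would be.

We claim that every component of $G$ is standard, and use induction on $|H|$. If $T\leq F(G)$, then there are no components, because a component would centralise $T$. Otherwise take the set given by Lemma~\ref{lem:comp}. Any further component centralises the $E_i$, so it lies in $G^*$ and is standard by induction.

Finally, apply the decomposition above to the set of all components of $G$. Then $G^*$ has no components, so $F(G^*)$ contains the translations of $Y$ by Lemma~\ref{lem:comp}. This proves Theorem~\ref{thm:main}~(4). \qed

\begin{thebibliography}{99}

\bibitem{BFSX} Y.-G. Baik, Y.-Q. Feng, H.-S. Sim and M.-Y. Xu, On the normality of Cayley graphs of abelian groups, \emph{Algebra Colloq.} \textbf{5} (1998), 297--304.

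\bibitem{CDS} A. Caranti, F. Dalla Volta and M. Sala, Abelian regular subgroups of the affine group and radical rings, \emph{Publ. Math. Debrecen} \textbf{69} (2006), 297--308.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DK} E. Dobson and I. Kov\'acs, Automorphism groups of Cayley digraphs of $\Z_p^3$, \emph{Electron. J. Combin.} \textbf{16} (2009), R149.

\bibitem{DSV} E. Dobson, P. Spiga and G. Verret, Cayley graphs on abelian groups, \emph{Combinatorica} \textbf{36} (2016), 371--393.

\bibitem{DW} E. Dobson and D. Witte, Transitive permutation groups of prime-squared degree, \emph{J. Algebraic Combin.} \textbf{16} (2002), 43--69.

\bibitem{EP} S. Evdokimov and I. Ponomarenko, Characterization of cyclotomic schemes and normal Schur rings over a cyclic group, \emph{St. Petersburg Math. J.} \textbf{14} (2003), 189--221.

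\bibitem{FHLX} T. Feng, H. D. L. Hollmann, W. Li and Q. Xiang, The permutation automorphism groups of irreducible cyclic codes, arXiv:2603.01904.

\bibitem{Her} I. N. Herstein, A remark on finite groups, \emph{Proc. Amer. Math. Soc.} \textbf{9} (1958), 255--257.

\bibitem{HP} D. R. Hughes and F. C. Piper, \emph{Projective Planes}, Springer, New York, 1973.

\bibitem{LM} K. H. Leung and S. H. Man, On Schur rings over cyclic groups, II, \emph{J. Algebra} \textbf{183} (1996), 273--285.

\bibitem{Li} C. H. Li, The finite primitive permutation groups containing an abelian regular subgroup, \emph{Proc. London Math. Soc.} (3) \textbf{87} (2003), 725--747.

\bibitem{LP} T. K. Lim and C. E. Praeger, On generalised Paley graphs and their automorphism groups, \emph{Michigan Math. J.} \textbf{58} (2009), 293--308; arXiv:math/0605252.

\bibitem{Pon} I. Ponomarenko, The automorphism groups and identification of some generalized Paley graphs, arXiv:2511.18304.

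\bibitem{Tim} F. G. Timmesfeld, \emph{Abstract Root Subgroups and Simple Groups of Lie-Type}, Birkh\"auser, Basel, 2001.

\bibitem{Wie} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\bibitem{Xu} M.-Y. Xu, Automorphism groups and isomorphisms of Cayley digraphs, \emph{Discrete Math.} \textbf{182} (1998), 309--319.

\end{thebibliography}

\end{document}
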